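\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\N{{\cal N}}
\def\arsinh{\mathop{\rm arsinh}}
\begin{document}
\begin{titlepage}
\begin{center}
\hfill \\
\vskip 1.in {\Large \bf Uniqueness of translations in momentum space \\[.1in] with a minimal length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in
\begin{abstract}
We classify the singularity-free translations in momentum space under which the Snyder coordinates belong to a finite multiplet. In $d\geq 2$ Euclidean dimensions there are exactly two families, and the smallest multiplet singles out the Lorentz group. In Minkowski signature, for $d\geq 3$, there are none. We also find, in every Euclidean dimension, the closed form of the generator of Valtancoli's translation and an exact inversion formula for the mapping between functions and operators.
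\end{abstract}
\end{titlepage}
\pagenumbering{arabic}

\section{Introduction}

The Snyder algebra \cite{1} introduces a minimal length without breaking rotational or Lorentz invariance. To build a field theory on it one needs a substitute for the plane wave, that is, an operator which translates momenta.

The usual choice is $e^{ik\cdot\hat x}$. It leads to the known star products and addition laws \cite{2}--\cite{5}, which can also be derived from the isometries of momentum space \cite{6}. This operator, however, can send a finite momentum to infinity \cite{2}. Valtancoli \cite{7} removed the singularity by applying the relativistic addition of velocities to a bounded momentum variable. He obtained the generator and a mapping between functions and operators in one dimension, and left the generator in higher dimensions as an open problem. Boosts which respect a bound on the wave number were later studied in \cite{8}, again in one dimension.

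In this work we ask whether the addition of velocities is only one possible choice or is forced by the algebra. We count the independent operators which translations produce from the coordinates, and prove that in $d\geq2$ dimensions their number can only be $d+1$, $d(d+2)$ or infinity. The minimum is reached only by the addition of velocities, with the two summands in the order opposite to that of \cite{7}. The proof assumes no metric on momentum space, no composition law and no continuity in the translation parameter. In Minkowski signature the same method gives a no-go result.

We then solve the problem left open in \cite{7}, for the ordering used there. Finally we extend the mapping between functions and operators to every dimension and invert it exactly.

\section{Snyder algebra and the translated coordinates}

We use units $\hbar=\beta=1$, where $\beta>0$ is the deformation parameter. Except in section 6 the signature is Euclidean. The bounded momentum $\rho$ lies in the open ball $B=\{\rho^2<1\}$ of $\mathbb R^d$, and we define
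\beq s=\sqrt{1-\rho^2},\qquad p=\frac{\rho}{s},\qquad E=\frac1s=\sqrt{1+p^2},\qquad z=\frac{\rho}{1+s}=\frac{p}{1+E}. \label{21}\eeq
The physical momentum $p$ covers $\mathbb R^d$. The coordinates are $\hat x_i=iX_i$, with
\beq X_i=s\,\frac{\partial}{\partial\rho_i}=(\delta_{ij}+p_ip_j)\frac{\partial}{\partial p_j}. \label{22}\eeq
They satisfy
\beq [X_i,X_j]=-L_{ij},\qquad L_{ij}=\rho_i\frac{\partial}{\partial\rho_j}-\rho_j\frac{\partial}{\partial\rho_i}. \label{23}\eeq

A diffeomorphism $\rho'=g(\rho)$ of $B$ acts on wave functions by $U_g\psi=\psi\circ g$, and on vector fields by $Y^g=U_gYU_g^{-1}$. In particular
\beq U_g\,\rho_i\,U_g^{-1}=\rho_i',\qquad X_i^g=\sqrt{1-\rho'^2}\;\frac{\partial}{\partial\rho_i'}. \label{24}\eeq
This is the rule adopted in \cite{7}. Being a conjugation, it preserves the commutation relations for every $g$. The invariance of the algebra therefore cannot select a translation, and a finer criterion is needed.

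By a {\em translation law} we mean any family of maps $\tau_k$, $k\in B$, such that

i) each $\tau_k$ is a smooth diffeomorphism of $B$, so that finite momenta stay finite;

ii) $\tau_k(0)=k$.

\noindent Let $G$ be the group generated by all the $\tau_k$ and by $O(d)$. By ii) it is transitive on $B$. We define the {\em multiplet} of the coordinates, and its size, by
\beq W={\rm span}\,\{\,X_i^g\ :\ g\in G,\ i=1,\dots,d\,\},\qquad \N=\dim W. \label{25}\eeq
In ordinary quantum mechanics a translation in momentum leaves the coordinates unchanged, and $\N=d$. A finite $\N$ means that the coordinates still transform linearly, with constant coefficients, once finitely many partners are added to them.

The number $\N$ is not affected by the passage to Hermitian coordinates. For that purpose one adds to each vector field half of its divergence and multiplies $U_g$ by the square root of the Jacobian. This is the action on half-densities, and it preserves all linear relations among the $X_i^g$.

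\section{Translations with a finite multiplet}

Let $q$, $E_k$ and $a$ be the quantities $p$, $E$ and $z$ of (\ref{21}) evaluated at the parameter $k$. The addition of velocities is
\beq \rho\oplus k=\frac{1}{1+\rho\cdot k}\left[\rho+s\,k+\frac{\rho\cdot k}{1+s}\,\rho\right]. \label{31}\eeq
The law of \cite{7}, equation (5.1), is $\rho'=\rho\oplus k$. In terms of the physical momentum it reads
\beq p'=q+(E_k+q\cdot z)\,p,\qquad E'=EE_k+p\cdot q. \label{32}\eeq
The opposite order, $\rho'=k\oplus\rho$, gives
\beq p'=p+(E+p\cdot a)\,q,\qquad E'=EE_k+p\cdot q, \label{33}\eeq
which is a Lorentz boost of the vector $(E,p)$.

Our main result is the following. {\em For every translation law in $d\geq2$,}
\beq \N=\left\{\begin{array}{ll}
d+1 & \mbox{if } \rho'=k\oplus(O_k\rho) \mbox{ for all } k, \mbox{ with } O_k\in O(d),\\[3pt]
d(d+2) & \mbox{if } p'=M_k\,p+q \mbox{ for all } k, \mbox{ with } M_k\in GL(d,\mathbb R),\\[3pt]
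\infty & \mbox{in every other case.}
\end{array}\right. \label{34}\eeq
Here we check the first two lines. The third is proved in section 5.

The matrix $\delta_{ij}+p_ip_j$ in (\ref{22}) is the inverse of the Lorentz invariant metric $dp^2-dE^2$ of the hyperboloid $E^2-p^2=1$. Taking gradients in this metric we have
\beq X_i={\rm grad}\,p_i,\qquad X_0\equiv{\rm grad}\,E=E\;p\cdot\frac{\partial}{\partial p}. \label{35}\eeq
Isometries commute with the gradient, so $(X_0,X_i)$ transforms like $(E,p_i)$. Under (\ref{33}),
\beq X_i'=X_i+q_i\,(X_0+a\cdot X),\qquad X_0'=E_kX_0+q\cdot X. \label{36}\eeq
These $d+1$ fields are independent, because no non-zero linear combination of $E$ and the $p_i$ is constant. This proves the first line of (\ref{34}).

The boosts are generated by $K_i=E\,\partial/\partial p_i$, and
\beq [K_i,K_j]=L_{ij},\quad [K_i,X_j]=\delta_{ij}X_0,\quad [K_i,X_0]=X_i,\quad [X_i,X_0]=K_i. \label{37}\eeq
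Together with the rotations these operators span $so(d+1,1)$, a Euclidean form of the Yang algebra \cite{9}. Related conformal realizations are discussed in \cite{5,10}. The boosts (\ref{33}) also appear in \cite{4}. There $\beta$ has the opposite sign, and the $K_i$ are the coordinates themselves.

For the second line write $\partial_i=\partial/\partial p_i$. The projective fields $\partial_i$, $p_i\partial_j$, $p_i\,p\cdot\partial$ span a space of dimension $d(d+2)$. It contains the $X_i$ and is invariant under affine maps, so it contains $W$. Conversely, the group commutator of $p\to M_kp+q$ with $p\to-p$ is the shift $p\to p+2q$. Hence $G$ contains all shifts, and $W$ contains
\beq [\partial_j,X_i]=\delta_{ij}\,p\cdot\partial+p_i\partial_j,\qquad [\partial_l,[\partial_j,X_i]]=\delta_{ij}\partial_l+\delta_{il}\partial_j. \label{38}\eeq
The trace of the first expression is $(d+1)\,p\cdot\partial$. It follows that $W$ contains all the projective fields.

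The law (\ref{32}) belongs to neither family. Take $k\neq0$ and $p=\lambda n$, with $n^2=1$ and $\lambda\to\infty$. Then $p'/\lambda\to(E_k+q\cdot n)\,n$. This limit is not linear in $n$, so the map is not affine. It also shows that every direction at infinity is fixed. For $d\geq2$ the only Lorentz transformation of the hyperboloid with this property is the identity. By (\ref{34}), the law of \cite{7} has $\N=\infty$.

\section{One dimensional case}

For $d=1$ the laws (\ref{32}) and (\ref{33}) coincide. With $\rho=\tanh y$ and $k=\tanh\eta$ they become $y\to y+\eta$, which has the generator \cite{7}
\beq H=\eta\,(1-\rho^2)\,\frac{\partial}{\partial\rho}. \label{41}\eeq
Since $X=\cosh y\;\partial/\partial y$, we have $\N=2$.

In this dimension, however, a finite multiplet is a weak requirement. Let $h(P)$ be any even positive polynomial with $\int_{-\infty}^{\infty}dP/h=\pi$, and define the variable $P$ by
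\beq \rho=\sin\int_0^P\frac{dP'}{h(P')},\qquad\mbox{so that}\qquad X=h(P)\,\frac{\partial}{\partial P}. \label{42}\eeq
The shifts of $P$ form a translation law. Its multiplet is spanned by $h$ and its derivatives, so $\N=1+\deg h$. There are thus infinitely many solutions, and the restriction to $d\geq2$ in (\ref{34}) is necessary.

\section{Classification in higher dimensions}

We assume $d\geq2$ and $\N<\infty$. We have to show that $G$ consists either of Lorentz transformations of $(E,p)$ or of affine maps of $p$.

The conformal and projective groups are the familiar extensions of the rotation group of a sphere (see \cite{11} for the two-sphere). Our problem is different, since the $X_i$ need not generate elements of $G$ and $W$ need not be closed under commutators. We first construct a Lie group inside $G$. We then follow the classical division of primitive actions into an affine and a semisimple case. In each case the behaviour at infinite momentum fixes the solution.

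Let $\mathfrak g$ be the span of the fields $L_{ij}^g$, $g\in G$. By (\ref{23}) each of them is a commutator of two elements of $W$, so $\mathfrak g$ is finite dimensional. The flow of $L_{ij}^g$ consists of rotations conjugated by $g$. It is therefore complete and lies in $G$. Since $\mathfrak g$ is $G$-invariant, differentiation along these flows shows that $\mathfrak g$ is a Lie algebra.

A theorem of Palais \cite{12} states that a finite dimensional Lie algebra of vector fields, generated by complete fields, is the Lie algebra of a connected Lie group of diffeomorphisms. We call this group $\Gamma$. It is generated by the flows just described, so it is a normal subgroup of $G$ and contains $SO(d)$.

Any non-zero $G$-invariant space of vector fields spans the tangent space at every point. Indeed its values at the origin form an $O(d)$-invariant subspace, which is non-zero by transitivity and is therefore all of $\mathbb R^d$. Applying this to $\mathfrak g$, we find that all orbits of $\Gamma$ are open. Since $B$ is connected, $\Gamma$ is transitive.

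We also need one formula. Let $P:B\to\mathbb R^d$ be a diffeomorphism which commutes with $O(d)$. A coordinate axis is the fixed set of a group of reflections. Hence $P(te_2)=w(t)\,e_2$, where $w$ covers the real line for $-1<t<1$. An infinitesimal rotation in the $(1,2)$ plane gives $\partial P_1/\partial\rho_1=w/t$ at this point. Therefore
\beq X_1P_1\,\big|_{\rho=te_2}=\frac{s\,w}{t}=\frac{w}{p_2}. \label{51}\eeq
As $w\to\pm\infty$ we have $|p_2|\to\infty$, so (\ref{51}) is $o(|w|)$.

\medskip
{\em First case: $\mathfrak g$ is not semisimple.} The last non-zero term $\mathfrak a$ of the derived series of its radical is abelian. It is preserved by all automorphisms of $\mathfrak g$, and so by $G$. Hence $\mathfrak a$ spans every tangent space and its flows act transitively. An element of $\mathfrak a$ which vanishes at one point vanishes everywhere, because it commutes with these flows. The map $Y\to\exp(Y)(0)$ then identifies $B$ with the quotient of $\mathfrak a$ by a discrete subgroup. This subgroup is trivial, since $B$ is simply connected.

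We obtain global coordinates $P:B\to\mathbb R^d$ in which $\mathfrak a$ consists of the constant fields. We normalize them by $P=\rho+O(\rho^2)$. Every $g\in G$ preserves $\mathfrak a$, so it is affine in $P$. An element of $O(d)$ is then linear in $P$ and equal to its derivative at the origin. Thus $P$ commutes with $O(d)$.

The functions $YP_j$, with $Y\in W$, span a finite dimensional space which is invariant under shifts and rotations of $P$. The joint eigenvalues of the commuting operators $\partial/\partial P_j$ on this space form a finite subset of $\mathbb C^d$, invariant under $SO(d)$. As $SO(d)$ is connected, it fixes each of them, so they vanish. The derivatives are therefore nilpotent, and {\em all the $X_iP_j$ are polynomials in $P$}.

In particular (\ref{51}) is a polynomial in $w$. Being $o(|w|)$, it is a constant $b$. By rotational invariance $P=b\,p$, and $G$ is affine in $p$.

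\medskip
{\em Second case: $\mathfrak g$ is semisimple.} We first prove that the stabilizer $S\subset\Gamma$ of the origin is compact. A central element of $\Gamma$ commutes with $SO(d)$, so it fixes the origin, and by transitivity it fixes every point. The centre of $\Gamma$ is thus trivial.

We use two standard facts \cite{13,14}. A connected Lie group retracts onto any of its maximal compact subgroups, and every compact subgroup lies in one of them. For a semisimple group with finite centre, the Lie algebra $\mathfrak k$ of a maximal compact subgroup belongs to a Cartan decomposition $\mathfrak g=\mathfrak k+\mathfrak p$. Here $[\mathfrak k,\mathfrak p]\subset\mathfrak p$, $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, and the Killing form $\kappa$ is negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$.

Since $B=\Gamma/S$ is contractible, $S$ is connected and homotopy equivalent to $\Gamma$. Choose maximal compact subgroups $C_S\subset C$ of $S$ and of $\Gamma$. They are compact connected manifolds with the same homology. They have therefore the same dimension, and they coincide. The Lie algebra of $S$ is then $\mathfrak k+\mathfrak m$, where $\mathfrak m\subset\mathfrak p$ is $\mathfrak k$-invariant.

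Let $\mathfrak m'$ be the orthogonal complement of $\mathfrak m$ in $\mathfrak p$. We have
\beq \kappa(\mathfrak k,[\mathfrak m,\mathfrak m'])=\kappa([\mathfrak k,\mathfrak m],\mathfrak m')=0, \label{52}\eeq
so $[\mathfrak m,\mathfrak m']=0$. It follows that $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal of $\mathfrak g$. Its elements vanish at the origin, and hence everywhere, because an ideal is $\Gamma$-invariant. Thus $\mathfrak m=0$ and {\em $S=C$ is compact}.

Consequently $\Gamma$ preserves a Riemannian metric on $B$, which is complete by homogeneity. Since $S\supset SO(d)$, this metric is unique up to a factor and has constant curvature. Moreover $\dim\mathfrak g\geq d(d+1)/2$, so $\mathfrak g$ is its full isometry algebra. The curvature is not positive, because $B$ is not compact. It is not zero, because $\mathfrak g$ is semisimple. We normalize it to $-1$, and $B$ becomes hyperbolic space. As $G$ normalizes $\Gamma$, it preserves this normalized metric.

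The exponential map at the origin now gives hyperboloid coordinates $(P_0,P)$, with $P_0^2-P^2=1$. The group $G$ acts on them by Lorentz transformations, and $P$ commutes with $O(d)$. It remains to identify $P$ with $p$.

The functions $YP_A$, with $Y\in W$ and $A=0,\dots,d$, span a finite dimensional representation of $\Gamma$. On it $e^{2\pi L_{12}}=1$, so $iL_{12}$ is diagonalizable with integer eigenvalues. The same holds for the generator of the boosts along $e_2$, which is conjugate to $iL_{12}$ in the complexification of $so(2,1)$. On the geodesic
\beq P_0=\cosh y,\qquad P=\sinh y\;e_2 \label{53}\eeq
each of these functions is therefore a finite sum $\sum_n c_ne^{ny}$ with integer $n$.

Now (\ref{51}) is such a sum, and it is $o(e^{|y|})$ for $y\to\pm\infty$. It is again a constant, and $P=b\,p$. To find $b$ we use $X_2$, which on (\ref{53}) equals $(1+p_2^2)\,d/dp_2$. We get
\beq e^{-y}\,X_2(P_0+P_2)=(1+p_2^2)\,\frac{dy}{dp_2}=\frac{b^2+\sinh^2y}{b\,\cosh y}. \label{54}\eeq
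The left side extends to an entire function of $y$. The numerator on the right must then vanish at $y=i\pi/2$, which gives $b^2=1$.

Hence $G$ acts on $(E,p)$ by Lorentz transformations. Any such transformation which sends $\rho=0$ to $k$ is an element of $O(d)$ followed by the boost (\ref{33}). This completes the proof of (\ref{34}).

\section{Extension to Minkowski signature}

Let now the scalar product be indefinite, with signature $(d_+,d_-)$ and $d=d_++d_-\geq3$. We keep the definitions $B=\{\rho^2<1\}$ and $X_i=s\,\partial/\partial\rho^i$, and we replace $O(d)$ by $O(d_+,d_-)$. Reversing the sign of $\beta$ exchanges $d_+$ and $d_-$, so both signs are included. We claim that {\em every translation law has $\N=\infty$}.

Suppose that $\N$ is finite. The domain $B$ is star shaped, and hence contractible. The group $O(d_+,d_-)$ is irreducible on $\mathbb R^d$, and its identity component fixes no non-zero vector of $\mathbb C^d$. Together with (\ref{23}), these are the only properties used in section 5 to construct $\Gamma$ and to reach the following alternative. Either $S$ is compact, or there is a diffeomorphism $P:B\to\mathbb R^d$ which commutes with $O(d_+,d_-)$, is tangent to the identity at the origin, and makes all the $X_iP^j$ polynomials in $P$.

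The first possibility is excluded, because $S$ contains boosts, whose derivatives at the origin are unbounded.

For the second, choose coordinate axes $e_\pm$ with $e_\pm^2=\pm1$, and a third coordinate axis $e_j$. Let $Q$ be the polynomial $X_jP^j$, with no sum over $j$. As in (\ref{51}), we have $P(te_\pm)=w_\pm(t)\,e_\pm$, where both functions $w_\pm$ cover the real line, and
\beq Q\,\big|_{\rho=te_\pm}=\sqrt{1\mp t^2}\;\frac{w_\pm(t)}{t}. \label{61}\eeq
Along $e_+$ this is $o(|w_+|)$. It is therefore constant, and its value at the origin is $1$. But $Q$ is invariant under the boosts of the plane $(e_+,e_-)$. Hence $Q=1$ on an open subset of this plane and, being a polynomial, on the whole plane. Along $e_-$ we then find
\beq w_-(t)=\frac{t}{\sqrt{1+t^2}}. \label{62}\eeq
This function is bounded, which is a contradiction.

\section{The generator in closed form}

We return to Euclidean signature, with any $d\geq1$. For the boost (\ref{33}) the generator is $\eta\cdot K$, where the rapidity vector $\eta$ is parallel to $k$ and $|k|=\tanh|\eta|$. The problem left open in \cite{7}, equation (7.12), concerns the other order. One looks for a first order operator $H$ such that
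\beq e^{H}\,\rho\;e^{-H}=\rho\oplus k. \label{71}\eeq
We show that it is solved by
\beq H=\frac{\arsinh\sigma}{\sigma}\;\frac{2}{\sqrt{(1-a^2)D}}\;\big[\,v-(v\cdot z)\,\rho\,\big]\cdot X, \label{72}\eeq
where
\begin{gather}
v=a+a^2z,\qquad D=1+2\,a\cdot z+a^2z^2, \nonumber\\
\sigma^2=\frac{1}{1-a^2}\left[a^2-\frac{a^2z^2-(a\cdot z)^2}{D}\right]. \label{73}
\end{gather}
Since $D>0$ and $\arsinh\sigma/\sigma$ is even in $\sigma$, the coefficients are analytic in $\rho$ and $k$ on $B\times B$. The dependence on $\beta$ is restored by the substitutions $\rho\to\sqrt\beta\,\rho$, $k\to\sqrt\beta\,k$.

Let $k\neq0$. We insert $p=2z/(1-z^2)$, $E=(1+z^2)/(1-z^2)$ and the analogous expressions for $q$, $E_k$ into (\ref{32}). This gives $1+E'=2D/[(1-z^2)(1-a^2)]$, and then
\beq z'=z+\frac{1-z^2}{D}\;v,\qquad 1-z'^2=\frac{(1-z^2)(1-a^2)}{D}. \label{74}\eeq
This is the known M\"obius form of the addition of velocities \cite{15}. The useful observation is that
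\beq v=a^2(z-z_*),\qquad z_*=-\frac{a}{a^2}. \label{75}\eeq
Every point thus moves along the straight line which joins it to one point $z_*$, lying outside the ball. The problem splits into one dimensional problems, one for each chord.

Let $m=v/|v|$ be the direction of a chord and $\vartheta$ the angle between $m$ and $a$. From $v^2=a^2D$ and $v\cdot a>0$ we find
\beq \sin^2\vartheta=\frac{a^2z^2-(a\cdot z)^2}{D},\qquad 0\leq\vartheta<\frac{\pi}{2}. \label{76}\eeq
The midpoint $z_\perp$ of the chord is at a distance $\sin\vartheta/|a|$ from the origin. We parametrize the chord by $\theta\in\mathbb R$:
\beq z=z_\perp+c\tanh\theta\;m,\qquad c^2=1-\frac{\sin^2\vartheta}{a^2},\qquad 1-z^2=\frac{c^2}{\cosh^2\theta}. \label{77}\eeq
The map increases $\theta$. Evaluating the same ratio first with (\ref{77}) and then with (\ref{74}), we obtain
\beq \frac{\sinh(\theta'-\theta)}{c}=\frac{|z'-z|}{\sqrt{(1-z^2)(1-z'^2)}}=\frac{|a|}{\sqrt{1-a^2}}. \label{78}\eeq
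By (\ref{76}) and (\ref{77}), the quantity $\sigma$ of (\ref{73}) equals $c\,|a|/\sqrt{1-a^2}$, and so it is constant on each chord. The translation is therefore
\beq m'=m,\qquad \theta'=\theta+\arsinh\sigma. \label{79}\eeq
This is the time one flow of the complete vector field
\beq H=\arsinh\sigma\;\frac{\partial}{\partial\theta}=\frac{\arsinh\sigma}{\sigma}\;\frac{1-z^2}{\sqrt{(1-a^2)D}}\;v\cdot\frac{\partial}{\partial z}, \label{710}\eeq
where we used $\partial/\partial\theta=c^{-1}(1-z^2)\,m\cdot\partial/\partial z$. Finally $\rho=2z/(1+z^2)$ gives
\beq (1-z^2)\;v\cdot\frac{\partial}{\partial z}=2\,\big[\,v-(v\cdot z)\,\rho\,\big]\cdot X, \label{711}\eeq
and (\ref{72}) follows. By (\ref{24}) the same operator produces the translated coordinates, $\hat x'=e^H\hat x\,e^{-H}$. For $d=1$ we have $c=1$ and $\arsinh\sigma=|\eta|/2$, and we recover (\ref{41}).

The solution is unique in the following sense. {\em It is the only vector field satisfying (\ref{71}) which is $C^1$ on the closed ball $|z|\leq1$ and invariant under the elements of $O(d)$ that fix $k$.}

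To prove this we use $\xi=e^{-2\theta}$. The coordinates $(m,\xi)$ are regular up to the end $\xi=0$ of each chord, and (\ref{79}) reads $\xi'=\lambda(m)\,\xi$, with $\lambda=e^{-2\arsinh\sigma}<1$. Any solution $A\cdot\partial_m+V\partial_\xi$ is invariant under its own time one flow, so that
\beq A(m,\lambda\xi)=A(m,\xi),\qquad V(m,\lambda\xi)=\lambda\,V(m,\xi)+\xi\,A\cdot\partial_m\lambda. \label{712}\eeq
Iterating the first equation and using continuity at $\xi=0$, we see that $A$ does not depend on $\xi$. The second equation and its $\xi$ derivative at $\xi=0$ give $V(m,0)=0$ and $A\cdot\partial_m\lambda=0$. By the axial symmetry $A$ points along $\partial/\partial\vartheta$, while $d\lambda/d\vartheta\neq0$ for $\vartheta\neq0$. Hence $A=0$. Iterating the second equation we now get $V=\xi\,\partial_\xi V(m,0)$, and (\ref{71}) fixes $V=\xi\ln\lambda$. This is (\ref{710}).

\section{Mapping between functions and operators}

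For $e^{ik\cdot\hat x}$, Licht \cite{2} found that the usual trace formula does not recover a function from its operator. He used instead a matrix element at zero momentum, to first order in $\beta$. We show that for the law selected by (\ref{34}) a trace formula holds exactly.

As in \cite{4} we use the invariant measure $d\mu=d^dp/E$ of the hyperboloid, and we refer all kernels to it. The operators
\beq U(k)=e^{\eta\cdot K},\qquad (U(k)\psi)(\rho)=\psi(k\oplus\rho) \label{81}\eeq
are unitary for this measure. For $\tilde f$ continuous and of compact support in $B$ we define
\beq f(x)=\int d\nu(k)\;e^{i\eta\cdot x}\,\tilde f(k),\qquad F=\int d\nu(k)\;U(k)\,\tilde f(k), \label{82}\eeq
where
\beq d\nu=\omega\,d\mu(k)=\left(\frac{\sinh(|\eta|/2)}{|\eta|/2}\right)^{d-1}d^d\eta,\qquad \omega=(1-a^2)^{(d-1)/2}. \label{83}\eeq
For $d=1$ this is the mapping of \cite{7}. We regularize the trace with a cutoff on the rapidity,
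\beq {\rm Tr}\,A=\lim_{\Lambda\to\infty}\frac{1}{\Omega\Lambda}\int_{|p|<\sinh\Lambda}d\mu(\rho)\;\langle\rho|A|\rho\rangle, \label{84}\eeq
where $\Omega$ is the area of the unit sphere in $\mathbb R^d$. Then
\beq \tilde f(k)={\rm Tr}\,\big(F\,U(k)^\dagger\big),\qquad {\rm Tr}\,\big(F_1F_2^\dagger\big)=\int d\nu\;\tilde f_1\,\tilde f_2^{\,*}. \label{85}\eeq

For the proof we need the Jacobian of (\ref{79}). In polar coordinates around $z_*$, with $\ell=|z-z_*|$,
\beq d\mu=\frac{2^d\,d^dz}{(1-z^2)^d}=\frac{2^d}{c}\left(\frac{\ell}{1-z^2}\right)^{d-1}d\theta\,dm. \label{86}\eeq
Equations (\ref{74}) and (\ref{75}) give $\ell'/\ell=(1+a^2+2\,a\cdot z)/D$. The map $\rho\to\rho\oplus k$ therefore multiplies $d\mu$ by $(E_k+q\cdot z)^{d-1}$. Exchanging the two arguments, we see that at fixed $\rho$ the map $k\to k\oplus\rho$ is a diffeomorphism of $B$ which multiplies $d\mu$ by
\beq J=(E+p\cdot a)^{d-1}. \label{87}\eeq
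The kernel of $F$ is thus $\langle\rho|F|k\oplus\rho\rangle=\omega\tilde f(k)/J$, and
\beq \langle\rho|F\,U(k)^\dagger|\rho\rangle=\frac{\omega}{J}\,\tilde f(k),\qquad \langle\rho|F_1F_2^\dagger|\rho\rangle=\int d\nu\;\frac{\omega}{J}\;\tilde f_1\,\tilde f_2^{\,*}. \label{88}\eeq

It remains to show that the average (\ref{84}) of $\omega/J$ is $1$. With $p=n\sinh y$ we have $d\mu=\sinh^{d-1}y\;dy\,dn$, so this average is
\beq \lim_{\Lambda\to\infty}\frac{1}{\Omega\Lambda}\int_0^\Lambda dy\int\frac{\omega\;dn}{(\coth y+n\cdot a)^{d-1}}=\frac1\Omega\int dn\left(\frac{\sqrt{1-a^2}}{1+n\cdot a}\right)^{d-1}=1. \label{89}\eeq
The last step holds because the integrand is the Jacobian of the aberration of directions under a boost of velocity $a$. The limit is uniform for $k$ in compact sets, so it can be taken inside the integral in (\ref{88}). This proves (\ref{85}).

\section{Conclusions}

Every diffeomorphism of momentum space preserves the Snyder commutation relations, but very few translation laws act linearly on a finite set of operators containing the coordinates. For $d\geq2$ only the affine maps of $p$ and the Lorentz transformations of $(E,p)$ do so. The latter need a single partner $X_0$, which completes the coordinates to a Lorentz vector. The link between the Snyder algebra and the Lorentz group observed in \cite{7} thus becomes a uniqueness statement.

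The order of the summands matters. The law $\rho\oplus k$ has an infinite multiplet, although it is exactly solvable, with the generator (\ref{72}). The law $k\oplus\rho$ has the minimal multiplet and admits the inversion formula (\ref{85}). We do not obtain from it an associative star product, since the product of two boosts contains a Thomas rotation, as in \cite{4}.

In Minkowski signature the situation is more restrictive. A Lorentz covariant field theory based on translations of Snyder momentum space must either give up requirement i), as $e^{ik\cdot\hat x}$ does, or accept an infinite multiplet of translated coordinates.

\end{document}
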